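# Causal structures under confounding and selection: the complete classification for ordinary interventions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carey, Ansanelli, Wolfe and Evans classified DAGs with latent and selected vertices by their selected-marginalized directed graph (smDG). They assumed that the experimenter can record the natural value of every variable before overwriting it, and left the case of ordinary interventions open. We solve that problem for finite state spaces. More generally, we determine the dominance order when natural values can be recorded on an arbitrary subset of the variables, both exactly and up to arbitrarily small error. Under ordinary interventions, a common cause of three variables with self-loops can be simulated exactly by pairwise common causes. This refutes a claim of Carey et al. We also show that ordinary interventions distinguish all smDGs once relative retention rates are known, and we find the unique minimal complete family of experiments.

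## 1. Introduction

### Previous results

An *Observe-or-Do* experiment either observes a variable or sets it. An *Observe&Do* experiment records the natural value of each variable and then sets it. One causal structure *dominates* another if it can produce all the data that the other can. Two structures are *equivalent* if each dominates the other.

Without selection, Ansanelli, Wolfe and Spekkens [2] proved that dominance under either scheme is inclusion of the mDAGs of Evans [3].

With selection, the best previous result is the main theorem of Carey, Ansanelli, Wolfe and Evans [1, Theorem 6.1]: two DAGs are Observe&Do equivalent if and only if they have the same smDG. They give a one-variable example of distinct smDGs that are Observe-or-Do equivalent, and list the Observe-or-Do classification as an open problem [1, §§6.2, 8].

Other recent work on interventions under selection [4–7] concerns Markov equivalence, conditional independence and ancestral graphs. It does not compare the full sets of realizable data.

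### What is new

Let $W$ be the set of variables at which Observe&Do is available, with Observe-or-Do available elsewhere.

1. Theorem 1 determines exact and approximate dominance for every $W$, and Corollary 2 gives complete invariants. When $W$ contains all variables, this recovers the theorem of [1] and strengthens it to dominance and to closures. The case $W=\emptyset$ solves the open problem.
2. Theorem 3 obtains the conclusion of [1] without recording the natural value of any intervened variable. Relative retention rates suffice instead.
3. Theorem 4 determines exactly which families of experiments have full distinguishing power.

### An example, and a correction

Let $Y_1,Y_2,Y_3,m_1,m_2,m_3$ be independent latent fair bits. For $\{i,j,k\}=\{1,2,3\}$, put

$$X_i=\begin{cases}Y_j&\text{if }Y_j=Y_k,\\ 1-m_i&\text{otherwise.}\end{cases}$$

Three selected vertices impose the conditions $X_i=m_i$, one each.

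If $X_i$ is set by intervention, its condition holds with probability $1/2$, independently of the other conditions and of the $Y$'s. If $X_i$ is left alone, its condition forces $X_i=Y_j=Y_k$. So under every intervention, the unintervened variables in the retained units all equal one fair bit. These are exactly the data of a three-way common cause, although each latent variable has at most two visible children.

The proof of [1, Lemma D.3] asserts that such data are impossible without a three-way common cause. The example refutes that assertion. Theorem 1 also refutes the claim, made after Lemma D.4 of [1], that Lemma D.3 extends to Observe-or-Do. The main theorem of [1] remains true for finite state spaces, and our argument supplies a replacement for this step.

Enforcing equalities between latent variables by selection is an idea used in [1]. It is related to the detection loophole in Bell experiments [8]. The difficulty here is that the enforcement stops at every intervened vertex, while one model must work for all choices of intervened vertices.

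## 2. Definitions and results

### DAGs and smDGs

A causal structure is a DAG with visible vertices $V$, latent vertices and selected vertices. All variables are finite-valued. Fix visible alphabets $\{0,\dots,d_v-1\}$ with $d_v\ge2$; the other alphabets may vary. As in [1], each visible variable is a deterministic function of its parents, so private noise is represented by a latent parent. A unit is *retained* if all selected variables equal $0$.

An **smDG** is a tuple $G=(V,E,\mathcal L,\mathcal S)$. Here $E$ is a set of directed edges, with cycles and loops allowed. The families $\mathcal L$ of *latent faces* and $\mathcal S$ of *selection faces* consist of subsets of $V$, contain $\emptyset$, and are closed under taking subsets. Write $G\subseteq G'$ if $E\subseteq E'$, $\mathcal L\subseteq\mathcal L'$ and $\mathcal S\subseteq\mathcal S'$.

An edge $u\to v$ is *special* if $\{u\}\in\mathcal S$ and $\{v\}\in\mathcal L$. The smDG is *liftable* if every directed cycle, including every loop, contains a special edge. Its *canonical DAG* is then built as follows:

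- add a latent parent for each maximal latent face;
- add a selected child for each maximal selection face;
- replace each special edge $u\to v$ by $u\to s_{uv}\leftarrow m_{uv}\to v$, with $s_{uv}$ selected and $m_{uv}$ latent.

Suppose that each visible vertex $v$ passes an imposed value $x_v$ to its children. Let $T(a,x)$ be the probability that the natural values are $a$ and the unit is retained. Observe&Do data amount to $T$ up to a positive factor. We use only the soundness half of [1].

> **Soundness [1, Propositions 1–7].** Every DAG has an associated liftable smDG. The DAG and the canonical DAG of this smDG realize the same nonzero tables $T$, up to positive factors.

All data considered below are determined by $T$ up to a factor. It therefore suffices to compare liftable smDGs.

### Experiments

Fix $W\subseteq V$ and put $U=V\setminus W$. For $A\subseteq U$, **experiment $A$** does the following:

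- it passively observes the vertices in $A$;
- it sets the vertices in $U\setminus A$;
- it records and then sets the vertices in $W$.

If the imposed values have law $Q$, the retained data have law proportional to $Q(x_{V\setminus A})\,p_A(a_W,x)$, where

$$p_A(a_W,x)=\sum_{a_{U\setminus A}}T\big((a_W,x_A,a_{U\setminus A}),x\big).$$

Knowing these laws for all $Q$ is equivalent to knowing $\hat p_A=p_A/\sum p_A$. Weaker probes at $v\in W$ add nothing, since they correspond to restricting to $a_v=x_v$ or summing over $a_v$.

We consider parameters with $p_U\not\equiv0$, which we call *admissible*. Since $p_A\ge p_U$, every $\hat p_A$ is then defined. For $W=\emptyset$, admissibility says that passive observation returns some data.

Let $\mathcal M_W(G)$ be the set of families $(\hat p_A)_{A\subseteq U}$ realized by the canonical DAG of $G$. Thus $\mathcal M_V$ is the Observe&Do model and $\mathcal M_\emptyset$ is the Observe-or-Do model. A bar denotes Euclidean closure.

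### Results

A *proper parent* of $v$ is a parent other than $v$. A *sibling* of $v$ is a vertex $u\neq v$ with $\{u,v\}\in\mathcal L$. The **veto vertices** of $G$ are

$$R=\{v\in U: v\to v\in E\}.$$

Primed symbols refer to $G'$.

**Theorem 1.** Let $G,G'$ be liftable smDGs on $V$, and let $W\subseteq V$.

**(I) Exact dominance.** $\mathcal M_W(G)\subseteq\mathcal M_W(G')$ if and only if the following hold.

- **(S)** $\mathcal S\subseteq\mathcal S'$.
- **(E)** Every edge in $E\setminus E'$ is a loop at a vertex of $U$ that has no proper parent and no sibling in $G$.
- **(L)** Every $F\in\mathcal L\setminus\mathcal L'$ satisfies $|F\cap R'|\ge3$.

**(II) Approximate dominance.** $\mathcal M_W(G)\subseteq\overline{\mathcal M_W(G')}$ if and only if (S) and the following hold.

- **(E\*)** Every edge in $E\setminus E'$ is a loop at a vertex $v\in U$ that has no proper parent in $G$, and every sibling $u$ of $v$ in $G$ satisfies $u\in R'$ and $v\to u\in E'$.
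- **(L\*)** Every $F\in\mathcal L\setminus\mathcal L'$ satisfies $|F|\ge3$ and $F\cap R'\ne\emptyset$.

**(III) Witnesses.** If the conditions in (I) fail, then $G$ has data for which $G'$ cannot reproduce even the supports of $(\hat p_A)_{|A|\le2}$. If the conditions in (II) fail, then $G$ has data $(\hat p_A)_{|A|\le2}$ at positive distance from all such data of $G'$.

For $W=V$, both sets of conditions reduce to $G\subseteq G'$.

Hard interventions determine the supports of the $p_A$, provided that an intervention returning no data is recorded as such, as in [1]. By (III), the classification (I) therefore also holds when only hard interventions are allowed.

To state the equivalence classes, consider the vertices of $U$ that have no proper parent. Let $O$ consist of those with no sibling. Let $O^*$ consist of those $v$ whose siblings are all veto vertices and children of $v$.

**Corollary 2.** A complete invariant of $\mathcal M_W(G)$ is

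$$\big(\ \mathcal S,\quad E\setminus\{\text{loops at }O\},\quad\{F\in\mathcal L:|F\cap R|\le2\}\ \big).$$

A complete invariant of $\overline{\mathcal M_W(G)}$ is

$$\big(\ \mathcal S,\quad E\setminus\{\text{loops at }O^*\},\quad\{F\in\mathcal L:|F|\le2\text{ or }F\cap R=\emptyset\}\ \big).$$

For example, take two smDGs on three vertices that differ only in that one has a three-way latent face and the other has just the three pairs. With no veto vertices, their models have different closures. With one or two, the models differ but have the same closure. With three, the models are equal.

Next take $W=\emptyset$, and suppose that the ratios of the retention probabilities in different experiments are known. This happens if units are randomly allocated to experiments, with known probabilities, before selection. The tables $p_A$ are then known up to one common factor. Let $\mathcal C(G)$ be the set of admissible families $(p_A)_{|A|\le2}$, normalized so that the whole family has total mass one.

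**Theorem 3.** For liftable $G,G'$, the statements $G\subseteq G'$, $\ \mathcal C(G)\subseteq\mathcal C(G')$ and $\mathcal C(G)\subseteq\overline{\mathcal C(G')}$ are equivalent.

Finally, return to general $W$ and unknown retention rates. Call $\mathcal A\subseteq2^U$ a *complete design* if any two liftable smDGs with different models $\mathcal M_W$ still have different models after projection to the coordinates $A\in\mathcal A$.

**Theorem 4.** Let $|V|\ge2$. A design is complete if and only if it contains every $A\subseteq U$ with $|A|\le2$.

For ordinary interventions on $n$ variables, the unique minimal complete design thus consists of the $1+n+\binom n2$ target sets of size at least $n-2$.

## 3. A normal form

A **parameter** of an smDG consists of:

- a weight $w(x)=\prod_{F\in\mathcal S}w_F(x_F)$, with all $w_F\ge0$;
- independent finite-valued *sources* $\lambda_F$ for $F\in\mathcal L$, where $v$ *sees* $\lambda_F$ if $v\in F$;
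- for each $v$, an output $f_v(x)\in\{0,\dots,d_v-1\}$ that is a function of $x_{\mathrm{pa}(v)}$ and the sources seen by $v$.

If $v$ has a loop, then $f_v$ may depend on $x_v$.

**Lemma 5.** Up to positive factors, the tables of the canonical DAG of a liftable smDG are exactly the tables $T(a,x)=w(x)\Pr[f(x)=a]$. Consequently,

$$p_A(a_W,x)=w(x)\,\Pr\big[f_W(x)=a_W,\ f_A(x)=x_A\big].\tag{1}$$

*Proof.* In the canonical DAG, each selected vertex belonging to a face contributes a factor $w_F(x_F)$. For a special edge $u\to v$, write

$$\Pr[m_{uv}=m]\,\Pr[s_{uv}=0\mid m,x_u]=w_{uv}(x_u)\,\rho(m\mid x_u),$$

where $\rho$ is a probability kernel. Absorb $w_{uv}$ into $w_{\{u\}}$. Store in $\lambda_{\{v\}}$ an independent sample from $\rho(\cdot\mid b)$ for each value $b$ of $x_u$. Let $v$ use the sample indexed by $x_u$. This gives the stated form.

Conversely, take a parameter. Absorb each source and each factor into a maximal face containing it, and scale the factors to be at most one. For a special edge $u\to v$, let $m_{uv}$ be uniform on the alphabet of $u$, let $s_{uv}=0$ exactly when $m_{uv}=x_u$, and let $v$ use $m_{uv}$ in place of $x_u$. Each special edge multiplies the table by the constant $1/d_u$. ∎

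We use (1) to define $\mathcal M_W$ for every smDG, liftable or not. Clearly $G\subseteq G'$ implies $\mathcal M_W(G)\subseteq\mathcal M_W(G')$.

A vertex $r\in R$ can **veto** by outputting $x_r+1\pmod{d_r}$. If $r\in A$, a veto removes the outcome from the event in (1). If $r\notin A$, it has no effect, because $f_r$ does not appear in (1).

Below, a coin whose bias depends on other variables is implemented by storing one independent coin for each possible value of those variables.

## 4. Sufficiency

Let $H$ be an smDG, and let $F$ be a set all of whose proper subsets are latent faces of $H$. Write $H+F$ for $H$ with the latent face $F$ added. In the constructions below, all newly introduced random variables are independent of each other and of the old sources. We write $p'_A$ for the new tables.

**Lemma 6.** If $F$ contains three veto vertices of $H$, then $\mathcal M_W(H+F)=\mathcal M_W(H)$.

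*Proof.* Take an admissible parameter of $H+F$, and let $\pi$ be the law of $\lambda_F$. After discarding null values and splitting each remaining value into three, we may assume $0<\pi(y)\le1/3$ for all $y$. Put

$$m=\min_y\pi(y),\qquad \theta(y)=-(1-\pi(y))^{1/3}.$$

Let $r_1,r_2,r_3\in F$ be veto vertices, and put $F_0=F\setminus\{r_1,r_2,r_3\}$.

*New sources.* Delete $\lambda_F$. On the face $F\setminus\{r_i\}$, add a variable $Y_i$ with law $\pi$ and a uniform sign $\sigma_i\in\{\pm1\}$. On $F_0$, add a variable $Y_0$ with law proportional to $\pi(y)(1-\pi(y))(1-2\pi(y))$.

Let $M$ be the repeated value among $Y_1,Y_2,Y_3$ if there is one, and let $M=Y_0$ otherwise. The value $y$ is repeated with probability $3\pi(y)^2-2\pi(y)^3$, and

$$\pi(y)-\big(3\pi(y)^2-2\pi(y)^3\big)=\pi(y)(1-\pi(y))(1-2\pi(y)).$$

The right side sums over $y$ to the probability that no value is repeated. Hence $M$ has law $\pi$.

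*New outputs.* Each vertex of $F_0$ sees all four $Y$'s and uses $M$ in place of $\lambda_F$.

For $\{i,j,k\}=\{1,2,3\}$, the vertex $r_i$ sees $Y_j,Y_k,\sigma_j,\sigma_k$. If $Y_j=Y_k=y$, it *accepts*, using a private coin, with probability

$$\frac{m}{\pi(y)}\cdot\frac{1+\theta(y)\sigma_j\sigma_k}{2}\in[0,1].$$

On acceptance, it computes its old output with $y=M$ in place of $\lambda_F$. In all other cases it vetoes. Let $D_i$ be the event that $r_i$ accepts.

We claim that for every $J\subseteq\{1,2,3\}$,

$$\Pr\Big[M=y,\ \bigcap_{i\in J}D_i\Big]=(m/2)^{|J|}\,\pi(y).\tag{2}$$

The case $J=\emptyset$ was proved above. The three signs $\sigma_j\sigma_k$ are uniform and pairwise independent, and their product is $1$. So the mean of $\prod_{i\in J}(1+\theta(y)\sigma_j\sigma_k)$ is $1$ for $|J|\le2$, and is $1+\theta(y)^3=\pi(y)$ for $|J|=3$.

One acceptance with $M=y$ requires two specified $Y_i$'s to equal $y$. Two or more acceptances require all three to equal $y$. Writing $\pi=\pi(y)$, the left side of (2) for $|J|=1,2,3$ is therefore

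$$\pi^2\,\frac m{2\pi},\qquad \pi^3\Big(\frac m{2\pi}\Big)^2,\qquad \pi^3\Big(\frac m{2\pi}\Big)^3\pi,$$

respectively. This proves (2).

Fix $A\subseteq U$ and put $J=\{i:r_i\in A\}$. The event in (1) requires $D_i$ for every $i\in J$. When these hold, every output appearing in (1) is the old output with $M$ in place of $\lambda_F$. Thus $p'_A=(m/2)^{|J|}p_A$, and so $\hat p'_A=\hat p_A$. ∎

**Lemma 7.** If $|F|\ge3$ and $F$ contains a veto vertex $r$ of $H$, then $\mathcal M_W(H+F)\subseteq\overline{\mathcal M_W(H)}$.

*Proof.* Let $\lambda_F$ have law $\pi$ on a set $\Omega$, and delete it. Add a variable $Y$ with law $\pi$ on $F\setminus\{r\}$. For each $u\in F\setminus\{r\}$, add a variable $Y_u$ on the face $\{r,u\}\subsetneq F$. It equals a blank symbol $\perp$ with probability $1-\varepsilon$ and is otherwise uniform on $\Omega$.

In place of $\lambda_F$, the vertex $u$ uses $Y_u$ if it is not blank, and uses $Y$ otherwise. If all the $Y_u$ equal the same $y\in\Omega$, then with probability $\pi(y)$ the vertex $r$ computes its old output using $y$. In all other cases $r$ vetoes.

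If $r\in A$, then $p'_A=(\varepsilon/|\Omega|)^{|F|-1}p_A$. If $r\notin A$, then $p'_A\to p_A$ as $\varepsilon\to0$, because all the $Y_u$ are blank with probability tending to one. So $\hat p'_A\to\hat p_A$ for every $A$. ∎

**Lemma 8.** Let $v$ be a veto vertex of $G$ that has no proper parent and satisfies $\{v\}\in\mathcal L$. Suppose its set $N$ of siblings is contained in $U$. Form $G^\dagger$ by deleting the loop at $v$ and adding the edges $v\to u$ and $u\to u$ for all $u\in N$. Then $\mathcal M_W(G)\subseteq\overline{\mathcal M_W(G^\dagger)}$. If $N=\emptyset$, the closure is unnecessary.

*Proof.* Take an admissible parameter of $G$. The output $f_v$ depends on $x$ only through $x_v$. Put $h(b)=\Pr[f_v(b)=b]$ and $z=\sum_bh(b)$. Admissibility gives $z>0$.

For each $u\in N$, add a variable $Y_u$ on $\{u,v\}$. It is blank with probability $1-\varepsilon$ and is otherwise uniform on the alphabet of $v$. The vertex $u$ gives its old output if $Y_u=x_v$, and vetoes otherwise.

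If all the $Y_u$ are blank, $v$ outputs a private sample from $h/z$. Otherwise it outputs $f_v(b)$, where $b$ is the first nonblank $Y_u$ in a fixed order. This output does not depend on $x_v$, so we have a parameter of $G^\dagger$.

Fix $A$ and put $k=|A\cap N|$. There are three cases.

- If $v\notin A$, then $p'_A=(\varepsilon/d_v)^kp_A$.
- Suppose $v\in A$ and $k\ge1$. The event in (1) requires $Y_u=x_v$ for all $u\in A\cap N$. The other $Y_u$ are all blank with probability tending to one, and then $v$ outputs $f_v(x_v)$. Hence $(\varepsilon/d_v)^{-k}p'_A\to p_A$.
- Suppose $v\in A$ and $k=0$. No other vertex of $W\cup A$ shares a source with $v$, so $p_A=h(x_v)\,p_{A\setminus\{v\}}$. Hence $p'_A\to p_A/z$, with equality if $N=\emptyset$.

Normalizing proves both claims. ∎

**Proof of sufficiency in Theorem 1.** Assume the conditions in (I). Put $H=(V,E',\mathcal L\cup\mathcal L',\mathcal S')$. Apply Lemma 8, with $N=\emptyset$, to each loop in $E\setminus E'$. The resulting smDG is contained in $H$, so $\mathcal M_W(G)\subseteq\mathcal M_W(H)$.

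Now build $H$ from $G'$ by adding the faces of $\mathcal L\setminus\mathcal L'$ in order of increasing size. When a face is added, all its proper subsets are already present. Lemma 6 gives $\mathcal M_W(H)=\mathcal M_W(G')$.

Under the conditions in (II), argue in the same way with closures, using Lemma 7 and the general case of Lemma 8. By (E\*), each edge added in Lemma 8 belongs to $E'$ and points into $R'$. The vertices whose loops remain to be deleted lie outside $R'$, so they gain no parents and the lemma can be applied repeatedly. ∎

## 5. Necessity

Without selection, perfect correlation requires a common source [9]. We need the following quantitative variant, which we prove by a standard hybrid argument.

**Lemma 9.** Let $F=\{1,\dots,k\}\notin\mathcal L'$. For a parameter of $G'$, let $\Gamma_i$ be an event determined by the sources seen by $i$. Then

$$\Pr(\Gamma_1)\,\big(1-\Pr(\Gamma_k)\big)\le\sum_{i=1}^{k-1}\Pr(\Gamma_i\setminus\Gamma_{i+1}).$$

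*Proof.* Take independent copies $\lambda,\mu$ of the vector of sources. Define $\lambda^i_K=\lambda_K$ if $\{1,\dots,i\}\subseteq K$, and $\lambda^i_K=\mu_K$ otherwise. Each $\lambda^i$ has the law of $\lambda$. We have $\lambda^0=\lambda$, and $\lambda^k=\mu$ because no face contains $F$.

The vectors $\lambda^{i-1}$ and $\lambda^i$ agree on all sources seen by $i$. So one belongs to $\Gamma_i$ exactly when the other does.

Suppose $\lambda\in\Gamma_1$ and $\mu\notin\Gamma_k$. Then $\lambda^1\in\Gamma_1$ and $\lambda^k\notin\Gamma_k$. Hence some $i<k$ has $\lambda^i\in\Gamma_i$ and $\lambda^{i+1}\notin\Gamma_{i+1}$, which gives $\lambda^i\in\Gamma_i\setminus\Gamma_{i+1}$. A union bound finishes the proof. ∎

### Setup

For each violated condition we give a *witness* parameter $(w,f)$ of $G$. We rule out the first of the following statements for part (I), and the second for part (II).

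- **(Supp)** Some parameter of $G'$ gives tables $p'_A$ with the same supports as the $p_A$, for all $|A|\le2$.
- **(Lim)** Some sequence of parameters of $G'$ gives $\hat p'_A\to\hat p_A$, for all $|A|\le2$.

This proves necessity and part (III) together. We suppress the sequence index.

Unless otherwise specified, a witness has $w\equiv1$ and all outputs equal to $0$. Every witness below has $w(\mathbf0)=1$ and $\Pr[f(\mathbf0)=\mathbf0]>0$, so it is admissible. Write $\mathbf1_B$ for the indicator vector of $B\subseteq V$, and put $e_v=\mathbf1_{\{v\}}$.

Call an event $\{f_v(x)=a\}$ a **probe at $x$** if $v\in W$, or if $v\in U$ and $a=x_v$. For a set $I$ of one or two vertices, with one probe at $x$ for each, put

$$q_I(a_I;x)=\Pr[f_I(x)=a_I].$$

By (1), $w$ is a marginal of $p_\emptyset$, and $wq_I$ is a marginal of $p_{I\cap U}$. For a witness with $w\equiv1$, we therefore have:

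- under (Supp), $w'>0$, and $q'_I$ has the same zeros as $q_I$;
- under (Lim), the normalized $w'$ tends to a positive constant, and $\kappa_Iq'_I\to q_I$ for positive factors $\kappa_I$ that do not depend on $(a_I,x)$.

Suppose $v\notin R'$. Then every event $\{f'_v(x)=a\}$ is a probe. This is immediate if $v\in W$. Otherwise $v$ has no loop in $G'$, so we can replace $x_v$ by $a$ without changing the event. These events partition the sample space as $a$ varies, which gives the following.

> **(N)** Let $v\notin R'$, and suppose the witness has $w\equiv1$ and $q_v(a;x)=h(a)$ for all probes. For every $x$, the law of $f'_v(x)$ has the same support as $h$ under (Supp), and tends to $h/\sum h$ under (Lim).

### Test 1: a missing selection face

Let $F\in\mathcal S\setminus\mathcal S'$. Take $w(x)=0$ if $x_v=1$ for all $v\in F$, and $w(x)=1$ otherwise. Every weight of $G'$ satisfies

$$\prod_{B\subseteq F,\ |B|\text{ even}}w'(\mathbf1_B)=\prod_{B\subseteq F,\ |B|\text{ odd}}w'(\mathbf1_B).$$

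Indeed, for each $K\in\mathcal S'$ choose $v\in F\setminus K$. Toggling the membership of $v$ in $B$ reverses parity and preserves the factor $w'_K$.

The identity is homogeneous, so it survives normalization and limits. For the witness, exactly one side vanishes. Both (Supp) and (Lim) fail.

### Test 2: a missing edge that is not a loop in $U$

Let $u\to v\in E\setminus E'$, where $u\ne v$ or $v\in W$. Take $f_v(x)=1$ if $x_u\ne0$, and $f_v(x)=0$ otherwise. Then $q_v(0;\mathbf0)=1$ and $q_v(0;e_u)=0$. In $G'$ these two probabilities are equal. Both (Supp) and (Lim) fail.

### Test 3: a missing loop at a vertex with a proper parent

Let $v\in R\setminus R'$ have a proper parent $u$ in $G$. Let $v$ output $0$ if $x_u=0$, and veto otherwise. The sum

$$\sum_b q_v(b;\,ae_u+be_v)$$

equals $1$ for $a=0$ and $0$ for $a=1$. In $G'$ it always equals $1$. Both (Supp) and (Lim) fail.

### Test 4: a missing loop at a vertex with a sibling

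Let $v\in R\setminus R'$ have a sibling $u$ in $G$. Put a fair bit $\beta$ on $\{u,v\}$ and take $f_u=\beta$. Let $v$ output $0$ if $\beta=0$, and veto otherwise. For all probes,

$$q_u(a;x)=\tfrac12[a\le1],\qquad q_v(b;x)=\tfrac12[b=0],\qquad q_{uv}(a,b;x)=\tfrac12[a=b=0],$$

where square brackets denote indicators.

Under (Supp), (N) gives $f'_v(x)=0$ almost surely. Then $q'_{uv}(1,0;e_u)=q'_u(1;e_u)>0$, whereas $q_{uv}(1,0;e_u)=0$. So (Supp) always fails.

We next show that (Lim) fails unless $u\in R'$ and $v\to u\in E'$.

If $u\notin R'$, apply (N) to both vertices. It gives $q'_{uv}(a,0;ae_u)\to1/2$ for both $a=0$ and $a=1$. But (Lim) requires the ratio of the value at $a=1$ to the value at $a=0$ to tend to zero.

If $v\to u\notin E'$, then neither $f'_u$ nor $f'_v$ depends on $x_v$. Hence

$$\sum_bq'_{uv}(a,b;\,ae_u+be_v)=q'_u(a;ae_u).$$

Under (Lim), the ratio of the value at $a=1$ to the value at $a=0$ tends to $0$ on the left and to $1$ on the right. This is again a contradiction.

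Tests 1–4 prove the necessity of (S), (E) and (E\*).

### Test 5: a missing latent face

Let $F\in\mathcal L\setminus\mathcal L'$ satisfy $|F\cap R'|\le2$. Number its vertices $1,\dots,k$ so that $2,\dots,k-1$ lie outside $R'$. Put a fair bit on $F$ and let every vertex of $F$ output it. For $I\subseteq F$, the value $q_I(a_I;x)$ is $1/2$ if $a_I$ is all zeros or all ones, and is $0$ otherwise.

For $0\le i\le k$, put $x^i=\mathbf1_{\{1,\dots,i\}\cap U}$. Given a parameter of $G'$, define the probes

$$B_i=\{f'_i(x^i)=1\},\qquad Z_i=\{f'_i(x^{i-1})=0\}.$$

Both $B_i$ and $Z_{i+1}$ are probes at $x^i$, so $\Pr(B_i\cap Z_{i+1})=q'_{i,i+1}(1,0;x^i)$.

If $i\notin R'$, then $f'_i(x^{i-1})=f'_i(x^i)$. Indeed, either $i\in W$ and the two points coincide, or $i$ has no loop in $G'$. So $B_i$ and $Z_i$ are disjoint, and the complement of their union has probability $\eta_i=\Pr[f'_i(x^i)\ge2]$.

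For $k\ge2$, apply Lemma 9 to the events $B_1,\dots,B_{k-1},Z_k^{\,c}$. This gives

$$\Pr(B_1)\Pr(Z_k)\le\sum_{i=1}^{k-1}\Pr(B_i\cap Z_{i+1})+\sum_{i=2}^{k-1}\eta_i.\tag{3}$$

Inequality (3) also holds for $k=1$. In that case the vertex sees no source in $G'$ and, by liftability, has no loop. So $B_1$ and $Z_1$ are disjoint deterministic events, and the left side is zero.

Under (Supp), the left side of (3) is positive. Each intersection on the right is null, and each $\eta_i$ is zero by (N). This contradiction proves the necessity of (L).

It remains to rule out (Lim) when $F$ violates (L\*).

First suppose $F\cap R'=\emptyset$, which includes the case $k=1$. By (N), the left side of (3) tends to $1/4$ and each $\eta_i$ tends to zero. The ratio of $q'_{i,i+1}(1,0;x^i)$ to $q'_{i,i+1}(0,0;\mathbf0)$ tends to zero, and the denominator is at most one. So the right side of (3) tends to zero, a contradiction.

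Finally suppose $k=2$. The two vertices share no source in $G'$, so

$$q'_{12}(a,0;ae_1)=q'_1(a;ae_1)\,q'_2(0;ae_1).$$

Under (Lim), the ratio of the value at $a=1$ to the value at $a=0$ tends to $0$ on the left and to $1$ on the right. This contradiction completes the proof of Theorem 1. ∎

## 6. Proofs of the remaining results

### Proof of Corollary 2

We compare equality of the stated invariants with the conditions of Theorem 1 in both directions. Either one implies that the two graphs have the same selection faces, non-loop edges and latent faces of size at most two. Either one also implies that they have the same loops at vertices with a proper parent. We may assume these agreements. The sets $O$ and $O^*$ are then common to both graphs.

In the exact case, (E) in both directions says that the loops agree outside $O$. Assume this. A latent face $F$ of either graph with $|F|\ge3$ misses $O$, so $F\cap R=F\cap R'$. Condition (L) in both directions is then equality of the third components of the invariant.

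In the approximate case, (E\*) in both directions says that the loops agree outside $O^*$. Assume this, and let $F$ be a latent face of either graph with $|F|\ge3$. If $F$ misses $O^*$, then $F\cap R=F\cap R'$. If $F$ contains a vertex of $O^*$, its other vertices belong to $R\cap R'$. Thus $F$ meets $R$ exactly when it meets $R'$. Condition (L\*) in both directions is again equality of the third components. ∎

### Proof of Theorem 3

Lemma 5 shows that $G\subseteq G'$ implies $\mathcal C(G)\subseteq\mathcal C(G')$. It remains to assume $\mathcal C(G)\subseteq\overline{\mathcal C(G')}$ and deduce $G\subseteq G'$.

Every witness now satisfies (Lim). For a witness with $w\equiv1$, we moreover have $q'_I\to q_I$ with no rescaling, because the common normalization cancels in $q'_I=p'_I/p'_\emptyset$.

Tests 1 and 2 show that $G'$ contains all selection faces and non-loop edges of $G$.

If $v$ has a loop in $G$, take $f_v(x)=x_v$. Then $\sum_bq_v(b;be_v)=d_v\ge2$. Without a loop this sum equals $1$, so $v$ has a loop in $G'$.

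Suppose $F=\{1,\dots,k\}\in\mathcal L\setminus\mathcal L'$. Let all vertices of $F$ output a common fair bit, and put $\Gamma_i=\{f'_i(\mathbf0)=0\}$. Both $\Pr(\Gamma_i)$ and $\Pr(\Gamma_i\cap\Gamma_{i+1})$ tend to $1/2$. In the limit, Lemma 9 gives $1/4\le0$. Hence $\mathcal L\subseteq\mathcal L'$. ∎

### Proof of Theorem 4

Sufficiency follows from Theorem 1(III).

For necessity, fix $A_0\subseteq U$ with $|A_0|\le2$. We construct $G'\subseteq G$ whose models differ, but agree after the coordinate $A_0$ is deleted. Let $K$ be the smDG with all edges, all loops and $\mathcal L=\mathcal S=2^V$. The graphs below keep every singleton in both families of faces, so they are liftable.

Given an admissible parameter of $G$, we build a parameter of $G'$ together with an event $D$. Every vertex of $U\setminus A_0$ can evaluate $D$, and vetoes if it fails.

*Case $A_0=\emptyset$.* Let $G=K$, and obtain $G'$ by deleting the selection face $V$. Scale $w_V$ to be at most one and remove it from the weight. Add a coin on $V$ with success probability $w_V(x)$, and let $D$ be its success. Then $p'_A=p_A$ for every $A\neq\emptyset$.

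*Case $A_0=\{v\}$.* Let $G=K$, and obtain $G'$ by deleting an edge $u\to v$ with $u\ne v$. Add on $V$ a variable $Y$ that is uniform on the alphabet of $u$. Let $v$ use $Y$ in place of $x_u$, and put $D=\{Y=x_u\}$. Then $p'_A=p_A/d_u$ if $A\not\subseteq A_0$, and $p'_\emptyset=p_\emptyset$.

*Case $A_0=\{u,v\}$.* Obtain $G'$ from $K$ by deleting all latent faces that contain $\{u,v\}$, and put $G=G'+\{u,v\}$. Let $\lambda_{\{u,v\}}$ have law $\pi$, and let $m$ be the least positive value of $\pi$. Add independent variables $Y$ on $V\setminus\{v\}$ and $Y'$ on $V\setminus\{u\}$, each with law $\pi$. In place of $\lambda_{\{u,v\}}$, let $u$ use $Y$ and let $v$ use $Y'$.

Let $D$ be the event that $Y=Y'$ and that a coin on $V\setminus\{u,v\}$, with success probability $m/\pi(Y)$, succeeds. Then $\Pr[D,\,Y=y]=m\pi(y)$, so $p'_A=mp_A$ if $A\not\subseteq A_0$. If $A\subsetneq A_0$, then (1) involves at most one of $u,v$ and no vertex that tests $D$. In that case $p'_A=p_A$.

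In all three cases, restricting to $D$ shows that $p'_U$ is at least a positive multiple of $p_U$, so the new parameter is admissible. We have $\hat p'_A=\hat p_A$ for all $A\ne A_0$. Since $G'\subseteq G$, the two models have equal projections off $A_0$.

The three pairs violate (S), (E\*) and (L\*), respectively. By Theorem 1, even the closures of their full models differ. Hence no design omitting $A_0$ is complete. ∎

## 7. Scope

The results hold for every fixed choice of finite visible alphabets of size at least two. We make no claim about conditioning on null events for continuous variables, which [1] also considers. We also do not classify smDGs under passive observation alone, or under interventions restricted to a single value.
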